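# Eigenvector preferential attachment with any number of edges: a persistent hub and Gaussian fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In eigenvector preferential attachment, each new vertex joins $m$ old vertices chosen according to the Perron vector. Dey proved persistence of a hub and first-order asymptotics for trees ($m=1$). We prove these results for every $m\ge1$. We also obtain second-order asymptotics, which are new even for trees. The Perron eigenvalue minus its leading term converges, without rescaling, to a Gaussian law with explicit mean and variance $89/400$. We find the second term of the second-largest degree and show that the vertex attaining it does not persist.

## 1. Model and results

Fix $m\ge1$, $\alpha\in(0,1]$ and $\beta=1-\alpha$. Start from a connected simple graph on $[t_0]$, where $t_0\ge\max(2,m)$. Let $G_t$ have adjacency matrix $A$, degrees $d_u$, Perron eigenvalue $\lambda=\lambda_t$ and positive unit Perron vector $v$. Put
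$$S=\sum_uv_u,\qquad \kappa=\frac1S\sum_uv_u^3,\qquad a_u=\alpha\frac{v_u}S+\frac\beta t .$$
Draw vertices independently from $a$ until $m$ distinct ones have appeared. Join the vertex $t+1$ to this set $\Gamma=\Gamma_t$. Let $D^\star_t\ge D^{\star\star}_t$ be the two largest degrees, and set
$$\ell=\ell_t=\Big(\frac{9m\alpha t}{10}\Big)^{1/3},\qquad q=\frac{3\alpha}5,\qquad \rho=(m-1)q .$$

**Previous results.** Adami, Ebadi and Nattagh-Najafi [1] introduced the model for $\alpha=1$ and general $m$. From simulations and a mean-field argument they predicted a hub of degree $t^{2/3}$ with neighbours of degree $t^{1/3}$. Dey [3, Theorem 1.1] proved the case $m=1$ of Theorem 1 below and deferred $m\ge2$ to future work. I know of no earlier proof for any $m\ge2$, and of no fluctuation result for any $m$.

For $0\le j\le m$ and $k\ge0$, with $0^0=1$, put
$$b_j=m\beta+\frac{2j}3,\qquad \pi_{j,k}=\binom mjq^j(1-q)^{m-j}\frac{b_j^k}{(1+b_j)^{k+1}} .$$

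**Theorem 1 (new for $m\ge2$).** Almost surely the following hold.

(a) There is a vertex $h$ that is the unique vertex of maximum degree for all large $t$. Moreover $\lambda_t\sim\ell_t$, $D^\star_t\sim\ell_t^2$ and $D^{\star\star}_t\sim2\ell_t$.

(b) We have $v_h^2\to\frac12$, $\sum_{u\sim h}v_u^2\to\frac12$, $S/\lambda\to\frac5{3\sqrt2}$ and $\lambda\kappa\to\frac3{10}$. For each $k\ge0$,
$$\frac1S\sum_{u:\,d_u=m+k}v_u\to\frac2{5mq}\sum_jj\,\pi_{j,k}.$$

(c) The empirical degree distribution converges in total variation to the law with mass $\sum_j\pi_{j,k}$ at $m+k$.

**Theorem 2 (new for every $m\ge1$).** Let $\zeta=\frac2{15}-\frac m2-\frac{13}{20}m\beta+\frac35\rho$ and $\theta_1=\frac23+\frac83\rho$.

(a) $\lambda_t-\ell_t$ converges in distribution to $\mathcal N(\zeta,\frac{89}{400})$.

(b) Almost surely, the set of limit points of $(\lambda_t-\ell_t)/\sqrt{2\log\log t}$ is $[-\frac{\sqrt{89}}{20},\frac{\sqrt{89}}{20}]$.

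(c) Almost surely $D^\star_t=\lambda_t^2-(\theta_1+o(1))\lambda_t$. Hence $(D_t^\star-\ell_t^2)/\ell_t$ converges in distribution to $\mathcal N(2\zeta-\theta_1,\frac{89}{100})$.

(d) Almost surely $D^{\star\star}_t=2\lambda_t+(2+o(1))\sqrt{\lambda_t\log\lambda_t}$, and each vertex has degree $D^{\star\star}_t$ for only finitely many $t$.

**Method.** The proof in [3] controls $v$ by a leaf-to-root recursion, which is unavailable once there are cycles. We replace it by a bound on two-step paths (Lemma 4) and a potential that counts vertices of nearly maximal degree (Lemma 5). From [3] we adapt inequality (5), the comparisons with $\sum d_u^2$, the Schur-complement imbalance with its repulsion inequality, and the shell balance in Section 5. All of these are proved here, and no result of [3] is assumed.

## 2. Conventions and tools

Let $\mathcal F_t$ be generated by $G_t$. Write $\mathbb E_t=\mathbb E(\cdot\mid\mathcal F_t)$ and $\Delta X_t=X_{t+1}-X_t$. Norms are Euclidean or operator norms.

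Asymptotic estimates hold almost surely for large $t$. Their constants, including $C$ and $\eta>0$, may depend on the path, but not on $t$ or on the vertices involved. Bounds on an increment hold for every possible $\Gamma_t$, so they may be averaged by $\mathbb E_t$. The notation $\tilde O$ allows an extra power of $\log t$.

We use three standard facts.

* **(T1)** If $X_t\geq 0$ is uniformly bounded and $\mathcal F_{t+1}$-measurable, then $\sum X_t$ and $\sum\mathbb E_tX_t$ almost surely converge or diverge together (Lévy).
* **(T2)** A positive adapted process $Z_t$ is almost surely bounded on the event $\sum\epsilon_t<\infty$, where $\epsilon_t=(\mathbb E_tZ_{t+1}/Z_t-1)^+$. Indeed, $Z_t/\prod_{s<t}(1+\epsilon_s)$ is a positive supermartingale.
* **(T3)** (Freedman's inequality, matrix form [8, Theorem 1.2].) Let $Y_t$ be a martingale of symmetric $d\times d$ matrices started at $0$, with $\|\Delta Y_t\|\le R$. Put $V_t=\sum_{s<t}\mathbb E_s(\Delta Y_s)^2$. Then
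$$\mathbb P(\exists t:\|Y_t\|\ge x,\ \|V_t\|\le y)\le2d\exp\Big(-\frac{x^2/2}{y+Rx/3}\Big).$$

**Lemma 3.** Fix $k$. For $\iota\in\mathbb N^k$, let $X_j=X_j^\iota$ be $\mathcal F_{j+1}$-measurable, with $|X_j|$ bounded by a deterministic polynomial in $j$ that does not depend on $\iota$. Almost surely, for all large $t$, all $s\le t$ and all $\iota\in[t]^k$,
$$\Big|\sum_{j=s}^{t-1}(X_j-\mathbb E_jX_j)\Big|\le\log t\,\Big(1+\sum_{j=s}^{t-1}(X_j^2+\mathbb E_jX_j^2)\Big)^{1/2}.\tag{1}$$
In particular, if the $X_j$ are nonnegative and uniformly bounded, then over the same ranges
$$\sum X_j\le2\sum\mathbb E_jX_j+C\log^2t,\qquad\sum\mathbb E_jX_j\le2\sum X_j+C\log^2t.\tag{2}$$

*Proof.* We use the supermartingale of Bercu and Touati [2]. Let $\bar X_j=X_j-\mathbb E_jX_j$ and
$$V=\sum(\bar X_j^2+\mathbb E_j\bar X_j^2)\le2\sum(X_j^2+\mathbb E_jX_j^2).$$
Since $e^{x-x^2/2}\le1+x+x^2/2$, we have $\mathbb E\exp(z\sum\bar X_j-z^2V/2)\le1$ for all real $z$. Hence
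$$\mathbb P\Big(\big|\sum\bar X_j\big|\ge\tfrac12\sqrt y\log t,\ V\le y\Big)\le2e^{-(\log t)^2/8}.$$
Take a union bound over $s$, $\iota$ and the $O(\log t)$ relevant values $y=1,2,4,\dots$. Borel–Cantelli gives (1), and (2) follows by the AM–GM inequality. ∎

Some statistics below depend on a random finite set $I$ or a random vertex $h$. We apply Lemma 3 to each of the countably many deterministic choices, and then evaluate at the random one. We never condition on the future.

## 3. Localization of the Perron vector

The *parents* of $u$ are its neighbours with smaller label. Its other neighbours are its *children*, and $c_u$ is their number. Every vertex has at most $t_0$ parents. Let $P_{uw}=1$ if $w$ is a parent of $u$, and $P_{uw}=0$ otherwise. Then $A=P+P^\top$.

Write $\mu=\lambda^2$, so that $d_u\le\mu$. The squared norm of a nonnegative matrix is at most its largest row sum times its largest column sum. So every induced subgraph, on a vertex set $F$, satisfies
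$$\|A_F\|\le2\big(t_0\max_{u\in F}d_u\big)^{1/2}.\tag{3}$$

### One-step estimates

Let $\xi=\mathbf 1_\Gamma$, $p_u=\mathbb E_t\xi_u$ and $p_{uw}=\mathbb E_t\xi_u\xi_w$ for $u\neq w$. Let $\lambda'=\lambda_{t+1}$.

Testing the new adjacency matrix on the span of $v$ and $e_{t+1}$ gives $\lambda'(\lambda'-\lambda)\ge(\xi\cdot v)^2$. Eliminating the new coordinate shows that $\lambda'$ is an eigenvalue of $A+\xi\xi^\top/\lambda'$, so $\lambda'(\lambda'-\lambda)\le m$. Thus
$$(1+\lambda/\lambda')\sum_{u\in\Gamma}v_u^2\le\Delta\mu\le2m.\tag{4}$$
Summing over pairs in which $w$ is a parent of $u$, Cauchy–Schwarz gives
$$(\lambda/2)^2=\Big(\sum v_wv_u\Big)^2\le\sum v_w^2v_u\sum v_u\le\lambda S\kappa\cdot t_0S .$$
Therefore
$$\kappa\ge\frac{\lambda}{4t_0S^2}.\tag{5}$$
Since $p_u\ge a_u$ and $S^2\le t$, we get $\mathbb E_t\Delta\mu\ge\alpha\kappa\ge\alpha/(4t_0t)$. By (T1), $\lambda_t\uparrow\infty$.

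We have $a_u\le1/\lambda$ and $\|a\|\le1/S$. An ordered tuple of distinct vertices is selected with probability
$$\prod_j\frac{a_{u_j}}{1-\sum_{i<j}a_{u_i}}=(1+O(1/\lambda))\prod_ja_{u_j}.$$
Hence
$$p_u=(1+O(1/\lambda))\,ma_u,\qquad p_{uw}=(1+O(1/\lambda))\,m(m-1)a_ua_w,\tag{6}$$
and by (4),
$$\mathbb E_t\Delta\mu\ge(1-O(1/\lambda))\,2m\alpha\kappa.\tag{7}$$

Let $Q=\sum d_u^2$. Then $\lambda S=\sum d_uv_u\le\sqrt Q$. The average degree is at most $\lambda$, so $\sum a_ud_u\le\lambda$ and $\mathbb E_t\Delta Q\le3m\lambda$ eventually. By (5), $\mathbb E_t\Delta\mu/\mu\ge\alpha\lambda/(4t_0Q)$.

Fix an integer $K\ge24mt_0/\alpha$ and let $Z=Q\mu^{-K}$. Eventually
$$\frac{\mathbb E_tZ_{t+1}}{Z_t}\le1-\frac K2\frac{\mathbb E_t\Delta\mu}\mu+\frac{\mathbb E_t\Delta Q}Q\le1 .$$
By (T2),
$$t\le Q=O(\mu^K).\tag{8}$$
In particular, powers of $\log t$ are negligible compared with positive powers of $\lambda$.

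### Two-step paths

Write $P^\top P=\operatorname{diag}(c)+W$. For $u\ne w$, the entry $W_{uw}$ counts common children. Put $x_u=c_u/\mu\in[0,1]$.

**Lemma 4.** We have $W_{uw}=O(\lambda)$ and
$$(\mu-c_u)v_u=O\big(\lambda+\sqrt{\lambda c_u}\big).\tag{9}$$
For each fixed integer $j\ge1$,
$$\tfrac12-O(\lambda^{-1/2})\le\sum_ux_u^jv_u^2\le\tfrac12.\tag{10}$$

*Proof.* By (5) and (7), $\mathbb E_t\Delta\lambda\gtrsim S^{-2}$. So (2) gives $\sum_{s<t}S_s^{-2}=O(\lambda_t)$. By (6), $0\le\mathbb E_s\Delta W\le Caa^\top$ entrywise, and therefore
$$\sum_{s<t}\|\mathbb E_s\Delta W\|=O(\lambda_t).$$
Now (2) gives $W_{uw}=O(\lambda)$.

The increment $\Delta W=\xi\xi^\top-\operatorname{diag}(\xi)$ satisfies $(\Delta W)^2\preceq m^2\operatorname{diag}(\xi)$. By (2), the martingale part of $W$ has predictable variation of norm at most
$$m^2\max_u\sum_{s<t}p_u(s)=O(\mu_t).$$
Apply (T3) up to time $t$, in dimension $t$, with $x=\sqrt y\log^2t$ for each positive integer $y\le m^2t$. Borel–Cantelli gives $\|W\|=O(\lambda\log^2t)$.

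Let $g_u$ be the sum of $c_w$ over the children $w$ of $u$. This is a column sum of $P^2$. Its increment is the number of children of $u$ in $\Gamma$. The eigenvector equation at $u$ therefore gives $\mathbb E_t\Delta g_u\lesssim\lambda p_u+c_u/t$. Using (2) twice and the monotonicity of $\lambda$,
$$g_u\lesssim\lambda(c_u+\log^2t)+c_u\log t\lesssim\lambda c_u+\mu .$$
The entries and row sums of $P^2$ are bounded, so $\|P^2\|=O(\lambda^{3/2})$.

Put $J=W+(P^\top)^2$. Then $\|J\|=O(\lambda^{3/2})$, and
$$\lambda P^\top v=P^\top Av=\operatorname{diag}(c)v+Jv.\tag{11}$$
Row $u$ of $W$ has entries $O(\lambda)$ and sum at most $t_0c_u$. Row $u$ of $(P^\top)^2$ has bounded entries and sum $g_u$. So row $u$ of $J$ has squared norm $O(\lambda c_u+\mu)$. By (11),
$$(\mu-c_u)v_u=\lambda(Pv)_u+(Jv)_u,$$
which proves (9).

Let $y=P^\top v/\lambda$ and $z=Pv/\lambda$. Then $y+z=v$ and $v\cdot y=v\cdot z=\frac12$. Also $0\le y\cdot z=v^\top P^2v/\mu=O(\lambda^{-1/2})$, and $\|y\|^2=\|z\|^2=\frac12-y\cdot z$. By $W\ge0$ and (11), respectively,
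$$\sum x_uv_u^2\le\|z\|^2\le\tfrac12,\qquad\sum x_u^2v_u^2=\|y-Jv/\mu\|^2\ge\tfrac12-O(\lambda^{-1/2}).$$
Now (10) follows from $0\le x-x^j\le j(x-x^2)$ on $[0,1]$. ∎

**Lemma 5.** Almost surely $\sum_uv_u^3\gtrsim1$, and $\lambda\asymp S\asymp t^{1/3}$.

*Proof.* Put $n=3K$, $\Phi=\sum c_u^n$ and $\Psi=\Phi/\mu^n=\sum x_u^n$. By (10), $\Psi\gtrsim1$, so $\Phi\gtrsim t^3$ by (8). We show that $\Psi$ is bounded. By (6),
$$\mathbb E_t\Delta\Phi\le(1+O(1/\lambda))\,mn\sum_ua_u(c_u+1)^{n-1}.$$
By Hölder's inequality, the uniform part of $a$ contributes $O((\Phi/t)^{1-1/n})=O(\Phi\,t^{-1-1/n})$.

Under the probability vector $v/S$, the mean of $c_u$ is at least $\lambda-t_0$. By Minkowski's inequality, replacing $c_u+1$ by $c_u$ in the remaining part costs only a factor $1+O(1/\lambda)$. By (10),
$$\sum x_u^{n-1}v_u\le\Big(\sum x_u^{2n-3}\Big)^{1/2}\Big(\sum x_uv_u^2\Big)^{1/2}\le\sqrt{\Psi/2}.$$
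Consequently
$$\frac{\mathbb E_t\Delta\Phi}\Phi\le(1+O(1/\lambda))\frac{mn\alpha}{\mu S\sqrt{2\Psi}}+O(t^{-1-1/n}).$$
On the other hand, (10) and Hölder's inequality give
$$\tfrac12-O(\lambda^{-1/2})\le\sum x_u^Kv_u^2\le\Psi^{1/3}(S\kappa)^{2/3}.\tag{12}$$
Thus $1/(S\sqrt{2\Psi})\le2\kappa(1+O(\lambda^{-1/2}))$. Together with (7), this yields
$$\frac{\mathbb E_t\Delta\Phi}\Phi\le(1+O(\lambda^{-1/2}))\,n\frac{\mathbb E_t\Delta\mu}\mu+O(t^{-1-1/n}).$$
Since $\Psi_{t+1}/\Psi_t\le(1+\Delta\mu/\mu)^{-n}+\Delta\Phi/\Phi$, the leading terms cancel:
$$\mathbb E_t\Psi_{t+1}/\Psi_t\le1+O(\mu^{-5/4}\mathbb E_t\Delta\mu)+O(t^{-1-1/n}).$$
The series $\sum\mu^{-5/4}\Delta\mu$ converges by (4). So $\Psi$ is bounded by (T1) and (T2). Now (12) gives $\sum v_u^3=S\kappa\gtrsim1$.

It follows that $\max v_u\gtrsim1$, that $S\ge\lambda\max v_u\gtrsim\lambda$, and that $\mathbb E_t\Delta\mu\gtrsim1/S$. The increments of $\sqrt Q$ are bounded, and
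$$\mathbb E_t\Delta\sqrt Q\lesssim\lambda/\sqrt Q\le1/S\lesssim\mathbb E_t\Delta\mu .$$
By (2), $\sqrt Q\lesssim\mu$, so $S\le\sqrt Q/\lambda\lesssim\lambda$.

Again by (2), $\mu_t\gtrsim\sum_{s<t}1/\lambda_s\gtrsim t/\lambda_t$, so $\lambda\gtrsim t^{1/3}$. Finally $p_u\lesssim t^{-1/3}$, so (2) and (3) give $\mu\lesssim\max d_u\lesssim t^{2/3}$. ∎

## 4. There is only one hub

**Lemma 6.** Almost surely there is a finite nonempty set $I$ such that $c_i=\mu-O(t^{3/5})$ for $i\in I$, while $d_u=O(\lambda)$ and $v_u=O(1/\lambda)$ for $u\notin I$.

*Proof.* Let $\delta_u=\mu-c_u$. If $\delta_u(j)\ge j^{3/5}$, then (9) gives $v_u(j)=O(j^{-1/10})$, and so $p_u(j)=O(j^{-13/30})$. In contrast, $\mathbb E_j\Delta\mu\gtrsim j^{-1/3}$.

Suppose that $\delta_u(s)\ge2s^{3/5}$, and that $\delta_u(j)\ge j^{3/5}$ for $s\le j<t$. If $s$ exceeds a random threshold $T$ that does not depend on $u$, then (2) gives
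$$\delta_u(t)\ge2s^{3/5}+\eta\sum_{j=s}^{t-1}j^{-1/3}-C\log^2t\ge2t^{3/5}-C\log^2t\ge t^{3/5}.$$
By induction, $\delta_u(t)\ge t^{3/5}$ for all $t\ge s$.

Let $I$ be the set of vertices for which $\delta_u(s)\ge2s^{3/5}$ never occurs with $s\ge T$. Every sufficiently late vertex satisfies this inequality at birth, so $I$ is finite. By (2),
$$D_t:=\max_{u\notin I}c_u(t)=O(t^{17/30})=o(\mu).$$
Thus $I\ne\emptyset$ by (3).

For $u\notin I$ and $s\le t$, (9) now gives $p_u(s)=O(s^{-2/3}+\sqrt{D_t}\,s^{-5/6})$. By (2), $D_t=O(t^{1/3}+\sqrt{D_t}\,t^{1/6})$. Hence $D_t=O(\lambda)$, and (9) gives $v_u=O(1/\lambda)$. ∎

**Proposition 7.** Almost surely $|I|=1$.

*Proof.* Let $F=[t]\setminus I$, and let $A_I,B,A_F$ be the blocks of $A$. For $x\ge\lambda$ put
$$R(x)=(x-A_F)^{-1},\qquad\mathcal K_t(x)=xA_I+xBR(x)B^\top=xA_I+\sum_{k\ge0}x^{-k}BA_F^kB^\top .$$
These are defined for every nonempty $I$, because $G_t$ is connected. The matrix $\mathcal K=\mathcal K_t(\lambda_t)$ is symmetric and nonnegative, and $\mathcal Kv_I=\mu v_I$. So its top eigenvalue is $\mu$, and its entries are at most $t^2$, as Lemma 3 requires.

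Let $\operatorname{cen}$ subtract from a vector the mean of its coordinates, and put $Y=\operatorname{cen}(\mathcal K\mathbf 1)$.

*Step 1: size estimates.* We have $\|B\|\le\lambda$, and $\|A_F\|=O(\sqrt\lambda)$ by (3). Lemma 4 gives $BB^\top=\operatorname{diag}(c_i)+O(\lambda)$. Any $n$ vertices span at most $t_0n$ edges, so $BA_FB^\top=O(\mu)$. For $k\ge2$ we use $\|BA_F^kB^\top\|\le\mu(C\lambda)^{k/2}$. For $x\in[\lambda,2\lambda]$ this gives
$$\mathcal K_t(x)=\operatorname{diag}(c_i)+O(\lambda),\qquad\mathcal K_t'(x)=O(1).\tag{13}$$
In particular $\|Y\|=O(t^{3/5})$.

For $u\in F$ we have $Be_u=O(1)$, $BA_Fe_u=O(d_u)=O(\lambda)$ and $\|BA_F^ke_u\|\le\lambda(C\lambda)^{k/2}$. Hence $BR(x)e_u=O(1/\lambda)$.

*Step 2: one attachment.* Eliminating first $F$ and then the new vertex gives, at $x=\lambda_{t+1}$,
$$\mathcal K_{t+1}(x)=\mathcal K_t(x)+\frac{zz^\top}{1-\xi_F^\top R(x)\xi_F/x},\qquad z=\xi_I+BR(x)\xi_F=\xi_I+O(1/\lambda).$$
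By (13), $\Delta\mathcal K=(1+O(1/\mu))zz^\top+O(\Delta\lambda)$. Weyl's inequality gives $2\lambda\Delta\lambda\le\Delta\mu\le\|\Delta\mathcal K\|$, so $\Delta\lambda=O(\|z\|^2/\lambda)$. Therefore
$$\Delta Y=|\Gamma\cap I|\operatorname{cen}(\xi_I)+O\big(|\Gamma\cap I|/\lambda+1/\mu\big).$$

Suppose now that $r=|I|\ge2$. By Lemmas 5 and 6, $\sum_Iv_i\asymp1$. By (6), $|\Gamma\cap I|$ equals $1$ with probability $\asymp1/\lambda$ and exceeds $1$ with probability $O(1/\mu)$. Thus
$$\mathbb E_t\Delta Y=\frac{m\alpha}S\operatorname{cen}(v_I)+O(1/\mu),\qquad\mathbb E_t\|\Delta Y\|^2\asymp1/\lambda.\tag{14}$$
Put $\Lambda_{s,t}=\sum_{j=s}^{t-1}j^{-1/3}$. For large $s$, applying (2) to $|\Gamma\cap I|$ gives
$$\sum_{j=s}^{t-1}\big(\|\Delta Y_j\|^2+\mathbb E_j\|\Delta Y_j\|^2\big)=O(\Lambda_{s,t}+\log^2t).\tag{15}$$

*Step 3: repulsion (following [3]).* Let $\psi=v_I/\sum_Iv_i$ and $y=\mathcal K\mathbf 1-\mu\mathbf 1$. Then $Y=\operatorname{cen}(y)$, $y\cdot\psi=0$ and $y_i=\sum_{j\ne i}\mathcal K_{ij}(1-\psi_j/\psi_i)$. Hence
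$$r\,Y\cdot\operatorname{cen}(\psi)=-\sum_iy_i=\sum_{i<j}\mathcal K_{ij}\frac{(\psi_i-\psi_j)^2}{\psi_i\psi_j}=:\mathcal E .$$
By Cauchy–Schwarz,
$$y_i^2\le\mathcal E\sum_{j\ne i}\mathcal K_{ij}\psi_j/\psi_i=\mathcal E\,(\mu-\mathcal K_{ii}).$$
Since $\mu$ is at most the largest row sum of $\mathcal K$, (13) gives $\mu-\mathcal K_{ii}\le2\|Y\|+O(\lambda)$. With $\|Y\|\le\|y\|$ and (14), we obtain
$$Y\cdot\mathbb E_t\Delta Y\ge\frac{\eta\|Y\|^2}{\lambda(\|Y\|+\lambda)}-\frac{C\|Y\|}{\lambda^2}.\tag{16}$$

*Step 4: escape.* The right side of (16) is negative only when $\|Y\|=O(1)$. So (14) gives $\mathbb E_t\Delta\|Y\|^2\gtrsim t^{-1/3}$. If $\|Y_t\|\le2t^{3/10}$ held for all large $t$, then (1) and (15) would give
$$\|Y_t\|^2\ge\eta t^{2/3}-O(t^{19/30}\log t),$$
which is impossible. So there are arbitrarily large $s$ with $\|Y_s\|>2s^{3/10}$. Fix a large one.

Whenever $\|Y_j\|\ge j^{3/10}$, convexity of the norm and (16) give $\mathbb E_j\Delta\|Y\|\gtrsim j^{-11/30}$. Suppose this holds for $s\le j<t$. Then (1) and (15) give
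$$\begin{aligned}\|Y_t\|&\ge2s^{3/10}+\eta\sum_{j=s}^{t-1}j^{-11/30}-C\sqrt{\Lambda_{s,t}}\log t-C\log^2t\\&\ge2s^{3/10}+\frac\eta2\sum_{j=s}^{t-1}j^{-11/30}-C't^{1/30}\log^2t\ \ge\ t^{3/10}.\end{aligned}$$
The second line uses AM–GM and $\sum_{j=s}^{t-1} j^{-11/30}\ge t^{-1/30}\Lambda_{s,t}$. By induction the display holds for all $t\ge s$. Hence $\|Y_t\|\gtrsim t^{19/30}$, contradicting $\|Y_t\|=O(t^{18/30})$. ∎

## 5. Proof of Theorem 1

Write $I=\{h\}$ and $F=[t]\setminus\{h\}$. By Lemma 6, $h$ is eventually the unique vertex of maximum degree. Let $L$ be its neighbourhood, $H=|L|$ and $E=F\setminus L$. By (13), $\mu=H+O(\lambda)$.

For $u\in F$, let $\tau_u$ and $\omega_u$ be its numbers of parents and of children in $L$. Put
$$\nu=\tau+\omega=A_F\mathbf 1_L,\qquad N=\sum_F\tau_u .$$
Once $h$ and $u$ exist, neither $\tau_u$ nor the membership of $u$ in $L$ changes. Since $p_{uh}=O(1/t)$, (2) gives $\omega_u=\tilde O(1)$. Also
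$$\sum_F\omega_u=(m-1)H+O(1),\qquad\sum_Lc_u=N+O(1).\tag{17}$$

**The eigenvector.** Put $\phi=v_F/v_h$ and $\Sigma=S/v_h$. Iterating $\lambda\phi=\mathbf 1_L+A_F\phi$ gives
$$\phi=\frac{\mathbf 1_L}\lambda+\frac\nu{\lambda^2}+\frac{A_F\nu}{\lambda^3}+\frac{A_F^2\nu}{\lambda^4}+\frac{A_F^4\phi}{\lambda^4}.\tag{18}$$
The last term has norm $O(\lambda^{-2})$, and degrees in $F$ are $O(\lambda)$. So $\phi_u=\mathbf 1_L(u)/\lambda+\tilde O(\lambda^{-2})$.

For $u\in E$ this gives $p_u=\tilde O(1/t)$, and hence $d_u=\tilde O(1)$ by (2). The eigenvector equation at $u\in E$ then gives $\phi_u=\nu_u/\mu+\tilde O(\lambda^{-3})$. Since $\sum_L\phi_u=\lambda$, we obtain
$$\Sigma=\lambda+N/\mu+\tilde O(1).$$
Moreover $\|\phi-\mathbf 1_L/\lambda\|=\|A_F\phi\|/\lambda\to0$. Thus $v_h^2\to\frac12$ and $\sum_Lv_u^2\to\frac12$.

**The shell balance.** By (6),
$$p_h=m\alpha/\Sigma+O(\lambda^{-2}),\qquad\mathbb E_t\Delta N=\sum_Lp_u=m\alpha\lambda/\Sigma+O(1/\lambda).$$
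Put $U=N-\frac23H^{3/2}$. Then
$$\Delta U=\Delta N-(\sqrt H+O(1/\lambda))\Delta H,\tag{19}$$
so $\mathbb E_t\Delta U=O(1/\lambda)$. The corresponding sum of squares in (1) is $O(\lambda^4)$. Hence $U=\tilde O(\mu)$ and $\Sigma=\frac53\lambda+\tilde O(1)$.

It follows that $\mathbb E_t\Delta N=mq+\tilde O(1/\lambda)$ and $N=mqt+\tilde O(\mu)$. Since $mqt=\frac23\ell^3$,
$$\lambda=\ell+\tilde O(1),\qquad\sqrt H=\ell+\tilde O(1).\tag{20}$$
The limits of $S/\lambda$ and $\lambda\kappa$ follow, because $\sum_Fv_u^3=O(1/\lambda)$.

Write $\simeq$ for equality up to a factor $1+\tilde O(1/\ell)$. We have shown that
$$\begin{aligned}&a_h\simeq q/\ell,\qquad p_h\simeq\Delta(\ell^2)\simeq 2\ell^2/(3t),\\&a_u\simeq q/\ell^2,\qquad p_u\simeq2\Delta\ell&&(u\in L),\\&p_u=(m\beta+\tfrac23\nu_u)/t+\tilde O(t^{-4/3})&&(u\in E).\end{aligned}\tag{21}$$

Let $M^u_t=\sum_{s=\max(u,t_0)}^{t-1}(\xi_u(s)-p_u(s))$. By (21) and (1), for $u\in L$,
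$$d_u(t)=2(\ell_t-\ell_u)+M^u_t+\tilde O(1),\qquad M_t^u=O(\sqrt{\ell_t}\log t).\tag{22}$$
Thus $D^{\star\star}_t\sim2\ell_t$, which completes (a).

**Degrees.** The first $m$ draws are distinct with probability $1-O(1/\lambda)$, and $a(L)\to q$. So the conditional law of $\tau_{t+1}=|\Gamma\cap L|$ tends to $\operatorname{Bin}(m,q)$.

Let $n_{j,k}$ count the $u\in E$ with $\tau_u=j$ and $c_u=k$, and put $n_{j,-1}=0$. By (17) and (21),
$$\mathbb E_t\Delta n_{j,k}=\mathbf 1_{k=0}\binom mjq^j(1-q)^{m-j}+\frac{b_j}t(n_{j,k-1}-n_{j,k})+o(1).$$
The martingale part of $n_{j,k}$ is $o(t)$ by (1). Subtract it and induct on $k$. This leaves a recursion $\Delta y_t=f-b_jy_t/t+o(1)$ with constant $f$, which implies $y_t/t\to f/(1+b_j)$. Therefore $n_{j,k}/t\to\pi_{j,k}$. These limits sum to $1$, which proves (c).

For the centrality profile, each $u\in E$ has $v_u/S=2\nu_u/(5mqt)+\tilde O(t^{-4/3})$. By (17), replacing $\nu$ by $\tau$ changes the total by $o(1)$. By (20) and (22), only $o(\mu)$ vertices of $L$ have degree $m+k$, and each has $v_u/S=O(1/\mu)$. This completes (b). ∎

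## 6. Proof of Theorem 2(a)–(c)

### Step 1: path counts

The following drifts come from (6), (17), (21) and the binomial limit of $|\Gamma\cap L|$. Each row uses only earlier rows. The fourth also uses the identity $\sum_L\nu_u=2\sum_L\tau_u$.

| Statistic | Drift | Resulting value |
|---|---|---|
| $\sum_L\tau_u$ | $\sum_Lp_{hu}=(\rho+o(1))p_h$ | $(\rho+o(1))\ell^2$ |
| $\sum_F\tau_u^2$ | $mq(1+\rho)+o(1)$ | $(\frac23(1+\rho)+o(1))\ell^3$ |
| $\sum_Ed_u\tau_u$ | $m^2q+\sum_Ep_u\tau_u+o(1)\to mq\,(m+m\beta+\frac23(1+\rho))$ | $(\frac23m(1+\beta)+\frac49(1+\rho)+o(1))\ell^3$ |
| $\sum_Lc_u\nu_u$ | $\sum_L(p_u\nu_u+p_{hu}(c_u+1))\to mq\,(2\rho+\frac23\rho)$ | $(\frac{16}9\rho+o(1))\ell^3$ |
| $\sum_Lc_u^2$ | $\sum_Lp_u(2c_u+1)\sim\frac43mq\ell$ | $(\frac23+o(1))\ell^4$ |

The increments are $O(1)$ in the first three rows and $O(\ell)$ in the last two. By (1), the martingale errors are $\tilde O(\ell^{3/2})$ and $\tilde O(\ell^{5/2})$ respectively, so they are negligible.

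Expanding $\lambda=\mathbf 1_L\cdot\phi$ gives
$$\mu=H+\frac{\sum_L\nu_u}\lambda+\frac{\|\nu\|^2}{\lambda^2}+\frac{\mathbf 1_L^\top A_F^3\phi}{\lambda^2}.$$
The last term is $O(\sqrt\lambda)$, and $\|\nu\|^2=\sum_F\tau_u^2+\tilde O(\ell^2)$ by (17). The first two rows of the table give
$$\mu=H+(\theta_1+o(1))\lambda,\qquad\lambda=\sqrt H+\theta_1/2+o(1).\tag{23}$$
This is the first assertion of (c). The second will follow from (a).

### Step 2: $\Sigma$ up to $o(1)$

We sum the coordinates of (18). The last term contributes $O(\sqrt t\,\lambda^{-2})=o(1)$. By (17),
$$\mathbf 1^\top\nu=N+(m-1)H+O(1),\qquad\mathbf 1^\top A_F\nu=\sum_Ed_u\tau_u+\sum_Lc_u\nu_u+\tilde O(\ell^2).$$

For $u\in L$, let $\chi_u$ be the sum of $\tau_w$ over its children $w\in F$. Its increments are bounded, and
$$\mathbb E_t\Delta\chi_u=p_u+\sum_{w\in L\setminus\{u\}}p_{uw}=(1+\rho+o(1))p_u .$$
By (1), $\chi_u=(1+\rho)c_u+o(\ell)$ uniformly in $u\in L$.

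Consider $\mathbf 1^\top A_F^2\nu=\sum_u(A_F\mathbf 1)_u(A_F\nu)_u$. The vertices of $E$ contribute $\tilde O(\ell^3)$. For $u\in L$, the quantity $(A_F\nu)_u$ equals $\chi_u+\tilde O(1)$ plus the sum of $\omega_w$ over the children of $u$. By (17), these last sums total $O(\ell^2)$. Hence
$$\mathbf 1^\top A_F^2\nu=\sum_Lc_u\chi_u+\tilde O(\ell^3)=(\tfrac23(1+\rho)+o(1))\ell^4 .$$

Adding these contributions, together with $1$ for $h$ itself,
$$\Sigma=\frac H\lambda+\frac N\mu+\theta_2+o(1),\qquad\theta_2=\tfrac53m+\tfrac23m\beta+\tfrac{10}9+\tfrac{26}9\rho .$$
By (23), $H/\lambda=\sqrt H-\frac12\theta_1+o(1)$ and $N/\mu=N/H-\frac23\theta_1+o(1)$. Thus
$$\Sigma=\tfrac53\sqrt H+U/H+\theta_3+o(1),\qquad\theta_3=\theta_2-\tfrac76\theta_1.\tag{24}$$

### Step 3: the drifts to second order

Every $u\ne h$ has $a_u=O(\lambda^{-2})$. Until $h$ is selected, each of the $m$ selections therefore equals $h$ with conditional probability $a_h+O(\lambda^{-3})$. So $p_h=1-(1-a_h)^m+O(\lambda^{-3})$, which gives
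$$\frac{m\alpha}\Sigma=p_h\Big(1+\frac{\rho+o(1)}{2\lambda}\Big).\tag{25}$$

Given the earlier selections, a selection conditioned to differ from $h$ lies in $L$ with probability $a(L)/(1-a_h)+O(\lambda^{-2})$. The expected number of selections different from $h$ is $m-p_h=m(1-a_h)+O(\lambda^{-2})$. By (21) and (25),
$$\mathbb E_t\Delta N=\frac{m\alpha\lambda}\Sigma+\frac{m\beta H}t+O(\lambda^{-2})=p_h\big(\lambda+\tfrac12\rho+\tfrac32m\beta+o(1)\big).$$
By (19) and (23),
$$\mathbb E_t\Delta U=(\theta_4+o(1))p_h,\qquad\theta_4=\tfrac12(\theta_1+\rho+3m\beta).$$

### Step 4: a martingale representation

Let $h_s$ be the vertex of smallest label among those of maximum degree in $G_s$. Define a martingale by $M_{t_0}=0$ and $\Delta M_s=\xi_{h_s}(s)-p_{h_s}(s)$. Its increments are bounded by $1$, and $\Delta M=\Delta H-p_h$ eventually. Put
$$Z_t=\sum_{s<t}\ell_s\Delta M_s .$$
By (1) and (20), $Z_t=\tilde O(\ell^2)$ and $\sum_{s<t}\sqrt{H_s}\,\Delta M_s=Z_t+\tilde O(\ell)$. The martingale part of $N$ is $\tilde O(\ell^{3/2})$. Summing (19) therefore gives
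$$U_t=(\theta_4+o(1))\ell_t^2-Z_t .$$
Insert this in (24) and multiply (25) by $\Sigma$. We get
$$m\alpha=p_h\Big(\tfrac53\sqrt H-Z_t/\ell_t^2+\theta_5+o(1)\Big),$$
where
$$\theta_5=\theta_3+\theta_4+\tfrac56\rho=\tfrac53m+\tfrac{13}6m\beta+\tfrac23+\tfrac{22}9\rho .$$
Now sum over time, using $p_h=\Delta H-\Delta M$ in the first term and (21) in the others. Since $m\alpha t=\frac{10}9\ell^3$,
$$\tfrac{10}9\ell^3=\tfrac{10}9H^{3/2}-\tfrac53Z_t-\tfrac23\sum_{s<t}\frac{Z_s}s+(\theta_5+o(1))\ell^2 .$$
By (20), $H^{3/2}-\ell^3=3\ell^2(\sqrt H-\ell)+\tilde O(\ell)$. Exchanging the order of summation gives
$$\sum_{s<t}Z_s/s=\sum_{s<t}\ell_s\log(t/s)\,\Delta M_s+O(\ell).$$
Finally $\frac12\theta_1-\frac3{10}\theta_5=\zeta$. With (23), we conclude that almost surely
$$\lambda_t-\ell_t=\zeta+\frac1{\ell_t}\sum_{s<t}f\Big(\frac{\ell_s^2}{\ell_t^2}\Big)\Delta M_s+o(1),\qquad f(x)=\sqrt x\,\Big(\frac12-\frac3{10}\log x\Big).\tag{26}$$
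The function $f$ is continuous on $[0,1]$, its derivative is integrable, and
$$\int_0^1f^2=\frac18+\frac3{40}+\frac9{400}=\frac{89}{400}.$$

### Step 5: the limit theorems

By (21), $\mathbb E_s(\Delta M_s)^2\sim\Delta(\ell_s^2)$ almost surely. So the martingale array in (26) has increments bounded by a deterministic $O(1/\ell_t)$, and the sum of its conditional variances tends to $\int f^2$. The martingale central limit theorem [4, Corollary 3.1] gives (a).

For (b) we use Strassen's law for martingales [7]. Let $M$ have bounded increments and predictable variation $V_t\to\infty$, and let $\hat M$ interpolate the points $(V_t,M_t)$ linearly. Then almost surely the functions
$$x\mapsto\hat M(xV_t)/\sqrt{2V_t\log\log V_t}$$
are relatively compact in $C[0,1]$. Their limit set $\mathcal S$ consists of the absolutely continuous $g$ with $g(0)=0$ and $\int g'^2\le1$.

Here $V_t\sim\ell_t^2$. By equicontinuity, these functions differ uniformly by $o(1)$ from
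$$g_t(x)=\frac1{\ell_t\sqrt{2\log\log t}}\sum_{s:\ \ell_s^2<x\ell_t^2}\Delta M_s .$$
Summation by parts in (26) gives
$$\frac{\lambda_t-\ell_t}{\sqrt{2\log\log t}}=f(1)g_t(1)-\int_0^1f'g_t+o(1).$$
This functional of $g_t$ is continuous in the supremum norm. On $\mathcal S$ it equals $\int fg'$, whose range is $[-\|f\|_2,\|f\|_2]$. This proves (b). ∎

## 7. Proof of Theorem 2(d)

Vertices of $E$ have degree $\tilde O(1)$, so only $L$ matters. By (20) we may replace $\lambda$ by $\ell$. Fix $\varepsilon\in(0,1)$. We make the probability estimates for a deterministic label $h$, and then use them on the event that $h$ is the hub.

**Upper bound.** Let $u_i$ be the $i$th vertex born after $\max(t_0,h)$ that attaches to $h$. It is a stopping time, so $M^{u_i}$, taken to be zero before time $u_i$, is a martingale. If $h$ is the hub, then $\ell_{u_i}^2\sim i$, and the predictable variation of $M^{u_i}$ at time $t$ is at most $2\ell_t+\tilde O(1)$.

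Let $r$ range over the powers of $1+\varepsilon$. Apply (T3) with
$$d=1,\qquad x=2(1+\varepsilon)\sqrt{r\log r},\qquad y=2(1+\varepsilon)r .$$
The resulting bound is $r^{-1-\varepsilon+o(1)}$. It remains summable over $r$ after a union bound over $i\le r\log^4r$.

Consider times with $r/(1+\varepsilon)\le\ell_t\le r$. By (22), eventually every $u_i$ with $i\le r\log^4r$ has degree at most $2\ell_t+x+\tilde O(1)$. For larger $i$ we have $\ell_{u_i}\gtrsim\sqrt r\log^2r$, so (22) gives degree at most $2\ell_t$.

For a single fixed vertex $u\ne h$ no union bound is needed, and we can take $x=\varepsilon\sqrt{r\log r}$. Since $\varepsilon$ is arbitrary,
$$d_u(t)\le2\ell_t+o\big(\sqrt{\ell_t\log\ell_t}\big).\tag{27}$$
This covers the finitely many remaining neighbours of $h$. Hence $D_t^{\star\star}\le2\ell+(2+o(1))\sqrt{\ell\log\ell}$.

**Lower bound.** Fix a large $t$ and put
$$s=\lfloor\sqrt t\rfloor,\qquad n=\lfloor\ell_s^2/2\rfloor\asymp\ell_t,\qquad\underline a_j=q\ell_j^{-2}(1-j^{-1/4}),\qquad z=2\ell_t+2(1-\varepsilon)\sqrt{\ell_t\log\ell_t}.$$
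Let $\mathcal G_t$ be the event that $h$ has at least $n$ neighbours at time $s$, and that the first $n$ of them, $w_1,\dots,w_n$, satisfy $a_{w_i}(j)\ge\underline a_j$ for $s\le j<t$. If $h$ is the hub, then $\mathcal G_t$ holds for all large $t$, by (20) and (21).

Note that $n\underline a_j\le1$ for $j\ge s$. Generate the first $m$ draws of each step $j\in[s,t)$ from independent uniform variables on $[0,1]$. Whenever $w_1,\dots,w_n$ exist and the above inequalities hold at step $j$, let the interval $((i-1)\underline a_j,i\underline a_j]$ produce $w_i$.

Let $X_i$ count the steps at which one of these $m$ uniform variables lies in the $i$th interval. On $\mathcal G_t$ we have $d_{w_i}(t)\ge X_i$. Unconditionally, $X_i$ is a sum of independent Bernoulli variables, with mean $2\ell_t-O(\sqrt{\ell_t})$ and variance $\sigma^2\sim2\ell_t$.

Kolmogorov's lower bound [6, Theorem 5.2.2] states that such a sum exceeds its mean by $x\sigma$ with probability at least $e^{-(1+o(1))x^2/2}$, provided $x\to\infty$ and $x=o(\sigma)$. Thus, for large $t$,
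$$\mathbb P(X_i\ge z)\ge\ell_t^{-(1-\varepsilon)^2-o(1)}\ge\ell_t^{-1+\varepsilon}.$$

The indicators that independent variables fall into disjoint intervals are negatively associated, and so are increasing functions of disjoint sets of these indicators [5]. Therefore
$$\mathbb P\big(\mathcal G_t,\ \max_id_{w_i}(t)<z\big)\le\prod_{i\le n}\mathbb P(X_i<z)\le\exp(-n\ell_t^{-1+\varepsilon}).$$
This is summable in $t$. Borel–Cantelli gives $D^{\star\star}_t\ge2\ell+(2-o(1))\sqrt{\ell\log\ell}$.

Comparing with (27), no fixed vertex $u\ne h$ has degree $D_t^{\star\star}$ infinitely often. Neither does $h$, whose degree is asymptotic to $\ell^2$. ∎
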